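\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{cite}
\usepackage{esint}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sym}{\mathcal{S}^{n\times n}}
\newcommand{\uS}{\underline{S}}

\begin{document}

\title[A short proof of a periodic Liouville theorem]{A short proof of the Liouville theorem for fully nonlinear elliptic equations with periodic data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Li and Liang that an entire solution of $F(D^2u)=f$ with quadratic growth is the sum of a quadratic polynomial and a periodic function. Here $f$ is continuous and periodic, $F$ is uniformly elliptic, and $F$ is concave or convex unless $n=2$. For concave or convex $F$, we compare the solution with a limit of its own lattice translates. This needs neither homogenization nor the Evans--Krylov theorem. As an application, the same decomposition is obtained for strong solutions of concave equations with arbitrary measurable periodic dependence on $x$.
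\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the classification of viscosity solutions of
\begin{equation}\label{eq}
F(D^2u(x))=f(x),\qquad x\in\R^n,\quad n\geq 2,
\end{equation}
which have quadratic growth, that is,
\begin{equation}\label{growth}
|u(x)|\leq C_0(1+|x|^2),\qquad x\in\R^n,
\end{equation}
for some $C_0>0$. The function $f$ is continuous and periodic, where periodic always means $\Z^n$-periodic. The operator $F$ is defined on the space $\Sym$ of real symmetric matrices and is uniformly elliptic: for some $0<\lambda\leq\Lambda$,
\begin{equation}\label{ell}
\lambda\|N\|\leq F(M+N)-F(M)\leq\Lambda\|N\|,\qquad M,N\in\Sym,\quad N\geq0,
\end{equation}
with $\|\cdot\|$ the operator norm. Let $\M^+(N)$ and $\M^-(N)$ be Pucci's operators, namely the maximum and the minimum of $\operatorname{tr}(aN)$ over $\frac{\lambda}{n}I\leq a\leq\Lambda I$. Then (\ref{ell}) gives
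\begin{equation}\label{pucci}
\M^-(N)\leq F(M+N)-F(M)\leq\M^+(N),\qquad M,N\in\Sym.
\end{equation}

We begin with the history of the problem. Avellaneda and Lin \cite{AL} described the solutions of polynomial growth of periodic linear equations in divergence form. Moser and Struwe \cite{MS} treated solutions of linear growth of quasilinear equations, and Li and Wang \cite{LW} treated linear equations in non-divergence form. For the Monge--Amp\`ere equation with a positive periodic H\"older density, Caffarelli and Li \cite{CL} proved that entire convex solutions are quadratic up to a periodic function. Rougher data were allowed by Li and Lu \cite{LiLu} and by Jin, Li, Tran and Tu \cite{JLTT}, and Hu and Tu \cite{HT} found a complex analogue. For (\ref{eq}), the Liouville theorem is due to Li and Liang \cite{LL}. Liang \cite{Liang} recently extended their method to operators $F(M,x)$ with small oscillation in $x$. Related uniform $C^{1,1}$ estimates in fully nonlinear homogenization were proved by Kim and Lee \cite{KL}.

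For $n\geq3$, the proof in \cite{LL} goes through homogenization. One constructs correctors, proves that the effective operator is uniformly elliptic and concave, and shows by perturbed test functions that a blow-down of $u$ solves the effective equation. The blow-down is quadratic by the Evans--Krylov theorem. Caffarelli's $W^{2,p}$ estimate and two further arguments, taken from \cite[Proposition 2.3 and Lemma 2.9]{CL}, then carry this information back to $u$. Our purpose is to give a proof that avoids these steps. The only estimates it uses are those of Krylov and Safonov and Lin's $W^{2,\varepsilon}$ estimate, all of which hold for Pucci's inequalities.

To state the results, we write $\langle f\rangle=\int_{[0,1]^n}f\,dx$ and, as in \cite{LL},
$$\T=\{v\in C(\R^n): v\ \text{is periodic and}\ \langle v\rangle=0\}.$$

\medskip
\noindent
\textbf{1.1. Equations with a periodic right-hand side.}
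We first record the solvability of the cell problem, which goes back to Evans \cite{Ev}. It gives a name to the condition satisfied by the quadratic part of a solution, and it is not used in decomposing the solution.

\begin{thm}\label{thcell}
Let $F$ be uniformly elliptic and let $f\in C(\R^n)$ be periodic. For every $A\in\Sym$ there is exactly one pair $(\beta,v)\in\R\times\T$ such that, in the viscosity sense,
\begin{equation}\label{cell}
F(A+D^2v)=f-\langle f\rangle+\beta\qquad\text{in }\R^n.
\end{equation}
\end{thm}

\begin{rmk}\label{rmbar}
The effective operator is defined by $\bar F(A)=\beta$; it depends on $f$ as well. Thus (\ref{eq}) has a solution $\frac12x^TAx+b\cdot x+c+v(x)$ with $v\in\T$ exactly when $\bar F(A)=\langle f\rangle$, and then $A$ determines $v$. If $F$ is concave or convex and $f$ is H\"older continuous, then $v\in C^2$ by \cite[Theorems 6.6 and 8.1]{CC}, and averaging (\ref{cell}) gives $\beta=\langle F(A+D^2v)\rangle$. This recovers the existence results \cite[Theorem 1.1, Corollary 1.3 and Theorem 1.5]{LL}.
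\end{rmk}

The main result is the Liouville theorem \cite[Theorem 1.6]{LL}.

\begin{thm}[Li--Liang]\label{thmain}
Let $F$ be uniformly elliptic and let $f\in C(\R^n)$ be periodic. If $n\geq3$, suppose also that $F$ is concave or convex. Then every viscosity solution $u$ of (\ref{eq}) satisfying (\ref{growth}) has the form
\begin{equation}\label{dec}
u(x)=\frac12x^TAx+b\cdot x+c+v(x)
\end{equation}
with $A\in\Sym$, $b\in\R^n$, $c\in\R$ and $v\in\T$. Moreover, $\bar F(A)=\langle f\rangle$.
\end{thm}

\begin{rmk}
\emph{(i).} For concave $F$, the second differences of $u$ along the lattice are subsolutions that are bounded above. By the weak Harnack inequality, they all approach their suprema along one sequence of points. Translating $u$ along this sequence yields a solution $w$ whose second differences are identically equal to these suprema. Hence $u-w$ is concave along the lattice. Being a difference of two solutions, it must be affine.

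\emph{(ii).} Several ingredients come from earlier work. The study of the suprema of lattice second differences is due to Caffarelli and Li \cite{CL}. Applying the weak Harnack inequality to second derivatives near their suprema is the mechanism of the Evans--Krylov theorem; see \cite{CS} and \cite[Section 2]{Mo}. Translating towards a supremum and then using the strong maximum principle is a familiar device; see for instance \cite{Ro}. Lemma \ref{leflat} is proved by compactness, in the spirit of \cite{AL2}. Our contribution is to combine these ideas so that the comparison solution is produced from $u$ itself.

\emph{(iii).} For $n=2$ without concavity, the argument of \cite{LL} is already short. We keep it, and only replace its last step by linear algebra.
\end{rmk}

\medskip
\noindent
\textbf{1.2. Application to operators depending on $x$.}
The proof uses the equation only through three Pucci inequalities, so it also gives the following.

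\begin{cor}\label{corx}
Let $F(M,x)$ be measurable and periodic in $x$, with $F(0,\cdot)$ bounded. Suppose that each $F(\cdot,x)$ is concave and satisfies (\ref{ell}). If $u\in W^{2,n}_{loc}(\R^n)$ satisfies (\ref{growth}) and $F(D^2u,x)=0$ a.e., then $u$ has the form (\ref{dec}).
\end{cor}

\begin{rmk}
No smallness of the oscillation in $x$ is assumed. Under the smallness condition of \cite{Liang}, viscosity solutions belong to $W^{2,n}_{loc}$, so Corollary \ref{corx} contains the decomposition of entire solutions proved there.
\end{rmk}

In Section 2 we list the estimates that we use and prove Theorems \ref{thcell} and \ref{thmain}. Section 3 contains the proof of Corollary \ref{corx}.

\medskip
The following notation is used throughout.

$\bullet$ $B_r$ is the open ball of radius $r$ about the origin, $e_1,\dots,e_n$ is the standard basis, and $E=\Z^n\setminus\{0\}$. The H\"older seminorm on $B_r$ is $[\,\cdot\,]_{\alpha;B_r}$.

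$\bullet$ For $z\in\R^n\setminus\{0\}$,
$$\delta_zg(x)=g(x+z)-g(x),\qquad \Delta_z^2g(x)=\frac{g(x+z)+g(x-z)-2g(x)}{|z|^2}.$$

$\bullet$ $\omega(g,r)=\min\{\|g-\ell\|_{L^\infty(B_r)}:\ell\text{ affine}\}$. This is a seminorm in $g$ and is nondecreasing in $r$.

$\bullet$ For $K\geq0$, $\uS(K)$ is the class of continuous $g$ with $\M^+(D^2g)\geq-K$ in the viscosity sense, and $S(K)$ is the class of $g$ with $\pm g\in\uS(K)$. The domain is $\R^n$ unless another is named. Adding an affine function preserves both classes.

$\bullet$ A constant is universal if it depends only on $n$, $\lambda$ and $\Lambda$. The letter $C$ denotes universal constants.

\section{Equations with a periodic right-hand side}

In this section we rely on the following standard facts, in which $\alpha,\varepsilon\in(0,1)$ are universal and $r>0$ is arbitrary.

\smallskip
\textbf{(E1)} \emph{H\"older estimate and stability} \cite[Propositions 4.10 and 2.9]{CC}. If $g\in S(K)$, then
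$$r^\alpha[g]_{\alpha;B_r}\leq C\big(\|g\|_{L^\infty(B_{2r})}+Kr^2\big),$$
and likewise for balls with any center. Viscosity inequalities are preserved under locally uniform convergence of the functions and of the right-hand sides.

\smallskip
\textbf{(E2)} \emph{Weak Harnack inequality and strong maximum principle} \cite[Theorem 4.8(1) and Proposition 4.9]{CC}. If $g\in\uS(0)$ and $g\leq m$ in $\R^n$, then
$$\fint_{B_r}(m-g)^\varepsilon\,dx\leq C\inf_{B_r}(m-g)^\varepsilon.$$
A function of class $\uS(0)$ in a connected open set is constant if it attains its maximum there.

\smallskip
\textbf{(E3)} \emph{Local maximum principle} \cite[Theorem 4.8(2)]{CC}. If $g\in\uS(0)$, then
$$\sup_{B_{r/2}}g\leq C\Big(\fint_{B_r}(g^+)^\varepsilon\,dx\Big)^{1/\varepsilon}.$$

\smallskip
\textbf{(E4)} \emph{$W^{2,\varepsilon}$ estimate} (\cite{Lin}; for viscosity solutions see \cite[Lemma 7.8]{CC} or \cite[Proposition 3.1]{ASS}). Let $g\in\uS(K)$, and let $\Theta(x)\in[0,\infty]$ be the infimum of the $t\geq0$ such that, for some $p\in\R^n$,
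$$g(y)\leq g(x)+p\cdot(y-x)+\tfrac t2|y-x|^2\qquad\text{for all }y\in B_{2r}.$$
Then
$$\Big(\fint_{B_r}\Theta^\varepsilon\,dx\Big)^{1/\varepsilon}\leq C\big(r^{-2}\|g\|_{L^\infty(B_{2r})}+K\big).$$
(The case $K>0$ follows from the case $K=0$ by adding $CK|x|^2$ to $g$.)

\smallskip
We also need the usual rules for differences and averages of viscosity solutions.

\begin{lem}\label{lediff}
Let $F$ be uniformly elliptic and let $f$ be continuous.

(i) If $u_1$ is a subsolution and $u_2$ a supersolution of (\ref{eq}), then $u_1-u_2\in\uS(0)$.

(ii) If $F$ is concave, the average of two subsolutions of (\ref{eq}) is a subsolution.
\end{lem}

\begin{proof}
For constant $f$ these are \cite[Theorems 5.3 and 5.8]{CC}. In general, fix $x_0$ and $\eta>0$, and take a ball about $x_0$ in which $|f-f(x_0)|\leq2\lambda\eta$. Adding $\eta|x|^2$ to a subsolution, or subtracting it from a supersolution, gives a subsolution or supersolution in this ball with the constant right-hand side $f(x_0)$. Apply the constant case, test at $x_0$, and let $\eta\to0$.
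\end{proof}

\subsection{Existence}

For completeness we include the vanishing discount argument of \cite{Ev}.

\begin{proof}[Proof of Theorem \ref{thcell}]
\emph{Uniqueness.} Let $(\beta_1,v_1)$ and $(\beta_2,v_2)$ solve (\ref{cell}). If $\beta_1>\beta_2$, Lemma \ref{lediff}(i) gives $v_1-t|x|^2-v_2\in\uS(0)$ for small $t>0$. This function attains its maximum and is not constant, contrary to (E2). By symmetry $\beta_1=\beta_2$. Now $v_1-v_2\in\uS(0)\cap\T$, so $v_1=v_2$ by (E2).

\emph{Existence.} Put $G(M)=F(A+M)-F(A)$ and $k=\|f\|_{L^\infty}$. For $\tau>0$, the constants $-k/\tau$ and $k/\tau$ are a subsolution and a supersolution of
$$G(D^2v_\tau)-\tau v_\tau=f.$$
The comparison principle and Perron's method on the torus \cite[Sections 3 and 4]{CIL} give a continuous periodic solution with $|\tau v_\tau|\leq k$. Hence $\tilde v_\tau=v_\tau-\langle v_\tau\rangle$ belongs to $S(2k)\cap\T$, and (E1) yields
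$$\|\tilde v_\tau\|_{L^\infty}\leq C[\tilde v_\tau]_{\alpha;B_r}\leq Cr^{-\alpha}\big(\|\tilde v_\tau\|_{L^\infty}+kr^2\big),\qquad r>\sqrt n.$$
Fixing a large universal $r$, we see that $\tilde v_\tau$ is bounded in $C^\alpha$ independently of $\tau$. Along a sequence $\tau\to0$, therefore, $\tilde v_\tau\to v\in\T$ and $\tau v_\tau\to\mu\in\R$ uniformly. By stability $G(D^2v)=f+\mu$, which is (\ref{cell}) with $\beta=\mu+F(A)+\langle f\rangle$.
\end{proof}

\subsection{Liouville type result}

We shall show that the increments $\delta_zu$, $z\in E$, are affine. For concave $F$ this comes from the next proposition, which we prove after three lemmas.

\begin{pro}\label{prop}
Let $u$ satisfy (\ref{growth}). Suppose that, for some $K\geq0$ and all $z\in E$,
\begin{equation}\label{three}
u\in S(K),\qquad \delta_zu\in S(0),\qquad \Delta_z^2u\in\uS(0).
\end{equation}
Then $\delta_zu$ is affine for every $z\in E$.
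\end{pro}

The first lemma is proved like the corresponding bound in \cite{LL}, with (E4) in place of the $W^{2,p}$ estimate.

\begin{lem}\label{lebound}
Under the hypotheses of Proposition \ref{prop}, $\Delta_z^2u\leq C(C_0+K)$ in $\R^n$ for all $z\in E$.
\end{lem}

\begin{proof}
Let $r>|z|$ and let $\Theta$ be as in (E4) with $g=u$. Taking $y=x\pm z$ in the definition of $\Theta$ and adding, we get $\Delta_z^2u\leq\Theta$ in $B_r$. By (E3) and (E4), $\Delta_z^2u\leq C(C_0+K)$ in $B_{r/2}$. Now let $r\to\infty$.
\end{proof}

The second lemma provides a common maximizing sequence.

\begin{lem}\label{lesup}
Let $g_1,g_2,\ldots\in\uS(0)$ have finite suprema $m_1,m_2,\ldots$. Then there are points $x_j\in\R^n$ such that $\lim_{j\to\infty}g_i(x_j)=m_i$ for every $i$.
\end{lem}

\begin{proof}
For fixed $j$, (E2) gives
$$\fint_{B_r}\sum_{i\leq j}(m_i-g_i)^\varepsilon\,dx\leq C\sum_{i\leq j}\inf_{B_r}(m_i-g_i)^\varepsilon\longrightarrow0\qquad\text{as }r\to\infty.$$
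So there is a point $x_j$ at which the integrand is less than $1/j$.
\end{proof}

The third lemma turns an upper bound on lattice second differences into a two-sided bound. Its constant does not depend on the size of the supremum in the hypothesis.

\begin{lem}\label{leflat}
Let $K\geq0$ and $h\in S(K)$. Suppose that $\Delta_z^2h\leq K$ for all $z\in E$ and that $\sup_{r\geq1}r^{-2}\omega(h,r)<\infty$. Then
$$\omega(h,r)\leq CKr^2\qquad\text{for all }r\geq1.$$
In particular, $h$ is affine if $K=0$.
\end{lem}

\begin{proof}
We claim that there is a universal $N\geq1$ such that
\begin{equation}\label{decay}
\omega(h,r)\leq\tfrac18\,\omega(h,2r)+NKr^2\qquad\text{for all }r\geq N.
\end{equation}
Otherwise, for each $j\geq1$ there are $h_j$ and $K_j$ as in the lemma, and $r_j\geq j$, with
$$a_j:=\omega(h_j,r_j)>\tfrac18\,\omega(h_j,2r_j)+jK_jr_j^2.$$
Choose an affine $\ell_j$ with $|h_j-\ell_j|\leq8a_j$ in $B_{2r_j}$, and put $H_j(x)=a_j^{-1}(h_j-\ell_j)(r_jx)$. Then $|H_j|\leq8$ in $B_2$, and
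$$\omega(H_j,1)=1,\qquad H_j\in S(1/j),\qquad \Delta_\zeta^2H_j\leq1/j\quad\text{for }\zeta\in r_j^{-1}E.$$
By (E1), a subsequence converges locally uniformly in $B_2$ to a function $H$ of class $S(0)$ in $B_2$, with $\omega(H,1)=1$. Every vector is a limit of vectors $\zeta_j\in r_j^{-1}E$, so $H$ is midpoint concave, and hence concave. Let $\ell$ be a supporting affine function of $H$ at the origin. Then $H-\ell$ attains its maximum at the origin, and (E2) gives $H=\ell$. This contradicts $\omega(H,1)=1$ and proves (\ref{decay}).

The number $\sigma=\sup_{r\geq N}r^{-2}\omega(h,r)$ is finite, and (\ref{decay}) gives $\sigma\leq\frac12\sigma+NK$. Thus $\omega(h,r)\leq\omega(h,Nr)\leq2N^3Kr^2$ for $r\geq1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
\emph{Step 1: a limit of translates.}
By Lemma \ref{lebound}, there is $K_1\geq K$ such that $m_z:=\sup_{\R^n}\Delta_z^2u\leq K_1$ for all $z\in E$. Since $E$ is countable, Lemma \ref{lesup} gives points $x_j$ with
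$$\Delta_z^2u(x_j)\to m_z\qquad\text{for every }z\in E.$$
Write $x_j=y_j+\xi_j$ with $y_j\in\Z^n$ and $\xi_j\in[0,1]^n$. Put $u_j=u(\cdot+y_j)-\ell_j$, where $\ell_j$ is a best affine approximation of $u(\cdot+y_j)$ in $L^\infty(B_1)$. Each $u_j$ has quadratic growth, so Lemma \ref{leflat} gives
\begin{equation}\label{unif}
\|u_j\|_{L^\infty(B_1)}\leq CK_1,\qquad \omega(u_j,r)\leq CK_1r^2\quad\text{for }r\geq1.
\end{equation}
A best affine approximation of $u_j$ in $B_r$ is therefore bounded by $CK_1r^2$ in $B_1$, and so by $CK_1r^3$ in $B_r$. Hence $|u_j|\leq CK_1r^3$ in $B_r$. As $u_j\in S(K)$, (E1) lets us pass to a subsequence along which $u_j\to w$ locally uniformly in $\R^n$ and $\xi_j\to\xi$.

\emph{Step 2: the second differences of $w$.}
For $z\in E$, the function $\Delta_z^2w$ is the locally uniform limit of $\Delta_z^2u(\cdot+y_j)$. It thus belongs to $\uS(0)$, is at most $m_z$, and equals $m_z$ at $\xi$. By the strong maximum principle,
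$$\Delta_z^2w\equiv m_z.$$

\emph{Step 3: comparison of $u$ with $w$.}
Since $y_j\in\Z^n$, (\ref{three}) gives $u-u_j\in S(0)$, and so $u-w\in S(0)$. By Step 2,
$$\Delta_z^2(u-w)=\Delta_z^2u-m_z\leq0\qquad\text{for all }z\in E.$$
Also $r^{-2}\omega(u-w,r)$ is bounded for $r\geq1$, by (\ref{growth}) and (\ref{unif}). Lemma \ref{leflat} with $K=0$ shows that $u-w$ is affine. Hence $\Delta_z^2u\equiv m_z$ for all $z\in E$.

Finally, let $y\in E$. The function $\delta_yu\in S(0)$ has quadratic growth, and $\Delta_z^2\delta_yu=\delta_y\Delta_z^2u=0$ for all $z\in E$. By Lemma \ref{leflat} again, $\delta_yu$ is affine.
\end{proof}

The passage from affine increments to (\ref{dec}) is linear algebra.

\begin{lem}\label{lealg}
If $u\in C(\R^n)$ and $\delta_{e_1}u,\dots,\delta_{e_n}u$ are affine, then $u$ has the form (\ref{dec}).
\end{lem}

\begin{proof}
Write $\delta_{e_i}u(x)=\sum_jA_{ij}x_j+d_i$. The matrix $A_{ij}=\delta_{e_j}\delta_{e_i}u$ is symmetric because differences commute. Put $b_i=d_i-\frac12A_{ii}$ and $P(x)=\frac12x^TAx+b\cdot x$. Then $\delta_{e_i}(u-P)=0$ for every $i$, so $u-P$ is periodic. Take $c=\langle u-P\rangle$ and $v=u-P-c$.
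\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain} for concave or convex $F$]
Replacing $u$, $F(M)$ and $f$ by $-u$, $-F(-M)$ and $-f$ if necessary, we may assume in proving (\ref{dec}) that $F$ is concave. We check (\ref{three}). By (\ref{pucci}), $u\in S(K)$ with $K=\|f-F(0)\|_{L^\infty}$. For $z\in E$, the translates $u(\cdot\pm z)$ also solve (\ref{eq}), so $\delta_zu\in S(0)$ by Lemma \ref{lediff}(i). Their average is a subsolution by Lemma \ref{lediff}(ii), so $\Delta_z^2u\in\uS(0)$ by Lemma \ref{lediff}(i).

Proposition \ref{prop} and Lemma \ref{lealg} now give (\ref{dec}). The original equation becomes $F(A+D^2v)=f$, which is (\ref{cell}) with $\beta=\langle f\rangle$. That is, $\bar F(A)=\langle f\rangle$.
\end{proof}

It remains to treat a general $F$ when $n=2$. As in \cite{LL}, we use two classical facts about the plane.

\smallskip
\textbf{(E5)} If $n=2$, $F$ is uniformly elliptic and $f$ is continuous, then viscosity solutions of (\ref{eq}) belong to $W^{2,p}_{loc}$ for all $p<\infty$ and satisfy the equation a.e. This is \cite[Theorem 7.1]{CC}, whose hypothesis of $C^{1,1}$ estimates holds in the plane by Nirenberg's theorem \cite{Ni}.

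\smallskip
\textbf{(E6)} (Morrey \cite{Mor}, Nirenberg \cite{Ni}.) Let $g\in W^{2,2}_{loc}(\R^2)$ satisfy $a_{ij}D_{ij}g=\phi$ a.e., where $\phi$ is bounded, $(a_{ij})$ is measurable and $\frac\lambda2I\leq(a_{ij})\leq\Lambda I$. Then, for a universal $\gamma\in(0,1)$,
$$r\|Dg\|_{L^\infty(B_r)}+r^{1+\gamma}[Dg]_{\gamma;B_r}\leq C\big(\|g\|_{L^\infty(B_{2r})}+r^2\|\phi\|_{L^\infty}\big).$$
For $g\in C^2$ see \cite[Theorem 12.4]{GT}. For $g\in W^{2,2}_{loc}$, mollify $a_{ij}$ and $\phi$ and solve the Dirichlet problem in $B_{2r}$ with boundary values $g$; the solutions converge uniformly to $g$ by Aleksandrov's estimate \cite[Theorem 9.1]{GT}.

\begin{proof}[Proof of Theorem \ref{thmain} for $n=2$]
By (E5) and (\ref{pucci}), the functions $u$ and $g=\delta_{e_i}u$ solve linear equations as in (E6), with right-hand sides $f-F(0)$ and $0$ respectively. Applied to $u$, (E6) shows that $Du$ has linear growth, and hence so does $g$. Applied to $g$, it then gives $[Dg]_{\gamma;B_r}=O(r^{-\gamma})$ as $r\to\infty$. Thus $g$ is affine. Lemma \ref{lealg} gives (\ref{dec}), and $\bar F(A)=\langle f\rangle$ follows as before.
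\end{proof}

\section{Application to operators depending on $x$}

In this section we verify (\ref{three}) for strong solutions.

\begin{proof}[Proof of Corollary \ref{corx}]
Let $K=\sup|F(0,\cdot)|$ and $z\in E$. By periodicity, for a.e.\ $x$ the operator $F(\cdot,x)$ vanishes at the three matrices $D^2u(x)$ and $D^2u(x\pm z)$. By concavity, it is nonnegative at the average of the last two. Hence (\ref{pucci}) gives, almost everywhere,
$$\M^+(\pm D^2u)\geq-K,\qquad \M^+(\pm D^2\delta_zu)\geq0,\qquad \M^+(D^2\Delta_z^2u)\geq0.$$

Such inequalities also hold in the viscosity sense. Indeed, let $g\in W^{2,n}_{loc}$ satisfy $\M^+(D^2g)\geq-k$ a.e., and suppose that $\varphi\in C^2$ touches $g$ from above at $x_0$ with $\M^+(D^2\varphi(x_0))<-k$. For small $\eta>0$, the function $\psi=g-\varphi-\eta|x-x_0|^2$ satisfies $\M^+(D^2\psi)\geq0$ a.e.\ near $x_0$ and has a strict local maximum at $x_0$. This contradicts Aleksandrov's maximum principle \cite[Theorem 9.1]{GT}.

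Therefore (\ref{three}) holds, and Proposition \ref{prop} and Lemma \ref{lealg} complete the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASS} S. N. Armstrong, L. Silvestre, C. K. Smart, Partial regularity of solutions of fully nonlinear, uniformly elliptic equations, Comm. Pure Appl. Math. 65 (2012) 1169--1184.

\bibitem{AL} M. Avellaneda, F.-H. Lin, Un th\'eor\`eme de Liouville pour des \'equations elliptiques \`a coefficients p\'eriodiques, C. R. Acad. Sci. Paris S\'er. I Math. 309 (1989) 245--250.

\bibitem{AL2} M. Avellaneda, F.-H. Lin, Compactness methods in the theory of homogenization II: Equations in non-divergence form, Comm. Pure Appl. Math. 42 (1989) 139--172.

\bibitem{CC} L. A. Caffarelli, X. Cabr\'e, Fully Nonlinear Elliptic Equations, Amer. Math. Soc. Colloq. Publ. 43, Providence, RI, 1995.

\bibitem{CL} L. A. Caffarelli, Y. Y. Li, A Liouville theorem for solutions of the Monge--Amp\`ere equation with periodic data, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 21 (2004) 97--120.

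\bibitem{CS} L. A. Caffarelli, L. Silvestre, On the Evans--Krylov theorem, Proc. Amer. Math. Soc. 138 (2010) 263--265.

\bibitem{CIL} M. G. Crandall, H. Ishii, P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, Bull. Amer. Math. Soc. 27 (1992) 1--67.

\bibitem{Ev} L. C. Evans, Periodic homogenisation of certain fully nonlinear partial differential equations, Proc. Roy. Soc. Edinburgh Sect. A 120 (1992) 245--265.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, Elliptic Partial Differential Equations of Second Order, 2nd ed., Springer, Berlin, 1983.

\bibitem{HT} J. Hu, X. Tu, A Liouville theorem for plurisubharmonic functions with periodic complex Monge--Amp\`ere measure, arXiv:2610.40004.

\bibitem{JLTT} T. Jin, Y. Y. Li, H. V. Tran, X. Tu, A Liouville theorem for convex functions with periodic Monge--Amp\`ere measure, arXiv:2511.15021.

\bibitem{KL} S. Kim, K.-A. Lee, Uniform estimates in periodic homogenization of fully nonlinear elliptic equations, Arch. Ration. Mech. Anal. 243 (2022) 697--745.

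\bibitem{LL} D. Li, L. Liang, Quadratic growth solutions of fully nonlinear elliptic equations with periodic data, arXiv:2406.13927. Theorem numbers refer to the version of June 2024.

\bibitem{LW} P. Li, J. Wang, Polynomial growth solutions of uniformly elliptic operators of non-divergence form, Proc. Amer. Math. Soc. 129 (2001) 3691--3699.

\bibitem{LiLu} Y. Y. Li, S. Lu, Monge--Amp\`ere equation with bounded periodic data, Anal. Theory Appl. 38 (2022) 128--147.

\bibitem{Liang} L. Liang, Liouville theorem for fully nonlinear elliptic equations with the small oscillation and the periodicity in $x$ and the periodic right hand term, arXiv:2603.10797.

\bibitem{Lin} F.-H. Lin, Second derivative $L^p$-estimates for elliptic equations of nondivergent type, Proc. Amer. Math. Soc. 96 (1986) 447--451.

\bibitem{Mo} C. Mooney, Bernstein theorems for nonlinear geometric PDEs, arXiv:2407.11903.

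\bibitem{Mor} C. B. Morrey, On the solutions of quasi-linear elliptic partial differential equations, Trans. Amer. Math. Soc. 43 (1938) 126--166.

\bibitem{MS} J. Moser, M. Struwe, On a Liouville-type theorem for linear and nonlinear elliptic differential equations on a torus, Bol. Soc. Brasil. Mat. 23 (1992) 1--20.

\bibitem{Ni} L. Nirenberg, On nonlinear elliptic partial differential equations and H\"older continuity, Comm. Pure Appl. Math. 6 (1953) 103--156.

\bibitem{Ro} L. Rossi, Liouville type results for periodic and almost periodic linear operators, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009) 2481--2502.

\end{thebibliography}

\end{document}
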